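# Temporal EF1 for goods: beating 1/(n−1), and a nearly matching impossibility bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indivisible goods arrive in a known order and are assigned irrevocably to $n$ agents with additive valuations. Let $\alpha^*(n)$ be the best approximation of envy-freeness up to one good that can be guaranteed at every prefix. Chen proved $\alpha^*(n)\ge 1/(n-1)$ and asked for the optimal factor. We determine it up to a polylogarithmic factor:
$$(1-o(1))\frac{\ln n}{n}\;\le\;\alpha^*(n)\;\le\;O\!\left(\frac{\log^5 n}{n}\right).$$
The lower bound comes from a polynomial-time algorithm that beats $1/(n-1)$ for every $n\ge6$. The upper bound rules out a constant factor, and even a factor $n^{-1+\delta}$ for any fixed $\delta>0$.

## 1. Introduction

There are $n\ge2$ agents with nonnegative additive valuations $v_i$. Goods $1,\dots,m$ arrive in this order, and the whole instance is known in advance. Given an allocation, let $A_i(t)$ be the set of goods in $[t]=\{1,\dots,t\}$ assigned to agent $i$. A maximum over an empty set is zero. The allocation is

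- **$\alpha$-TEF1** if $v_i(A_i(t))\ge\alpha\big(v_i(A_j(t))-\max_{g\in A_j(t)}v_i(g)\big)$ for all $t$ and $i\neq j$;
- **$\alpha$-TPROP1** if $v_i(A_i(t))+\max_{g\in[t]\setminus A_i(t)}v_i(g)\ge\alpha\, v_i([t])/n$ for all $t$ and $i$;
- **$\gamma$-TMMS** if $v_i(A_i(t))\ge\gamma\,\mu_i(t)$ for all $t$ and $i$. Here $\mu_i(t)$ is the maximum, over partitions of $[t]$ into $n$ bundles, of $i$'s least value for a bundle.

Let $\alpha^*(n)$ be the supremum of those $\alpha\le1$ for which every $n$-agent instance has an $\alpha$-TEF1 allocation.

### Previous results

He, Procaccia, Psomas and Zeng [2] showed that exact TEF1 is always achievable for two agents, but not for three or more. Elkind et al. [3] developed the model and solved several special cases.

The best previous general guarantee is the main goods theorem of Chen [1]. It gives, in polynomial time, an allocation that is exactly TPROP1, $1/n$-TMMS and $1/(n-1)$-TEF1. The TMMS factor is optimal [6, 7]. Chen shows that $1/(n-1)$ is tight for that algorithm and leaves the optimal TEF1 factor open. I know of no earlier result excluding a constant factor for goods.

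For chores, no finite factor is possible when $n\ge3$ [1, 4]. For a different relaxation for goods, Manurangsi and Suksompong [5] obtain envy-freeness up to $O(n\log^2m)$ goods at every prefix.

### New results

**Theorem 1.** Let $\varepsilon\ge0$ and $\rho=(1+\varepsilon)^{n-1}$. Every instance has an allocation that is simultaneously $\frac1\rho$-TPROP1, $\frac1{n\rho}$-TMMS and $\alpha$-TEF1, where
$$\alpha=\max\left\{\frac1{(n-1)\rho},\ \min\Big\{\varepsilon,\frac1{2\rho}\Big\}\right\}.$$
For rational values and rational $\varepsilon$, it can be computed in polynomial time.

The case $\varepsilon=0$ is Chen's theorem. A suitable positive $\varepsilon$ improves the TEF1 guarantee by an unbounded factor.

**Corollary 2.** Let $\alpha_n$ be the positive root of $2x(1+x)^{n-1}=1$. Then $\alpha^*(n)\ge\alpha_n$. Moreover, $\alpha_n>1/(n-1)$ for every $n\ge6$, and
$$\alpha_n\ge\frac1n\ln\frac{n}{2\ln n}=(1-o(1))\frac{\ln n}{n}.$$

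*Proof.* For every $\varepsilon\le\alpha_n$ we have $\varepsilon\le1/(2\rho)$, so Theorem 1 gives $\varepsilon$-TEF1.

The inequality $\alpha_n>1/(n-1)$ is equivalent to $2(1+\frac1{n-1})^{n-1}<n-1$. This holds for $n=6$ because $2(1.2)^5<5$, and for $n\ge7$ because $2e<6$.

Finally, $x=\frac1n\ln\frac n{2\ln n}$ satisfies $2x(1+x)^{n-1}\le 2xe^{nx}\le1$. ∎

The improvement is close to the largest possible.

**Theorem 3.** $\alpha^*(n)=O(\log^5n/n)$. This holds even for instances with $O(n)$ goods.

There is a sharper bound when a share guarantee is also required.

**Theorem 4.** If every $n$-agent instance has an allocation that is both $\alpha$-TEF1 and $\gamma$-TMMS, then $\alpha\gamma=O(\log n/n^2)$. In particular, subject to $1/n$-TMMS, the best TEF1 factor is $O(\log n/n)$.

In Theorem 1, a better TEF1 factor comes with weaker share guarantees. For example, for any constant $c>0$ and $n\ge2ce^c$, the choice $\varepsilon=c/n$ gives $\frac cn$-TEF1 together with $e^{-c}$-TPROP1 and $\frac{e^{-c}}n$-TMMS. I do not claim a better TEF1 factor together with exact TPROP1.

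The algorithm builds on Chen's budget process and reverse sweep [1]. Its new ingredients are a tax on budgets and a matching argument in the analysis. The impossibility proofs use exponentially separated values to impose ordinal constraints, as the chores constructions in [1, 4] do. All proofs below are self-contained.

## 2. The algorithm: proof of Theorem 1

Prepend $n$ dummy goods worth zero to everyone, and renumber so that they are goods $1,\dots,n$. They affect none of the fairness conditions and are discarded at the end.

### 2.1 Rankings and budgets

For each agent separately, with valuation $v$, we build a ranking of the goods by inserting them in arrival order. Each arrived good has a nonnegative *budget*. Between arrivals, budgets are nonincreasing down the ranking, and at most $n-1$ of them are positive.

Start with the dummies in any order, with budget zero. When good $t>n$ arrives, put $x=v(t)$ and perform three steps.

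1. **Insert.** Rank $t$ below the goods with budget greater than $(1+\varepsilon)x$, and above all the others. Give it budget $x$.
2. **Tax.** Replace every budget $b>x$ by $\max\{x,\,b-\varepsilon x\}$.
3. **Charge.** Let $C_t$ be the top $n$ goods, and let $\delta_t$ be their least budget. Subtract $\delta_t$ from the budget of each good in $C_t$.

After Step 2, the budgets are sorted again and at most $n$ are positive. Step 3 therefore restores the invariant. Note that

$$\text{every earlier good ranked above $t$ pays tax exactly $\varepsilon v(t)$ at time $t$.}\tag{1}$$

Let $b_t(g)$ be the budget of $g$ after time $t$. Let $u_t(g)$ be $v(g)$ minus the total tax that $g$ has paid by then. Extending both additively to sets $X\subseteq[t]$, we have
$$u_t(X)=b_t(X)+\sum_{n<s\le t}\delta_s\,|X\cap C_s|.\tag{2}$$

**Lemma 5.** For every $g\le t$, we have $u_t(g)\le v(g)\le\rho\,u_t(g)$.

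*Proof.* The first inequality is immediate.

For the second, maintain an auxiliary order. In it, a new good of value $x$ is inserted directly below all goods whose budget before the tax exceeds $x$. Budgets are also nonincreasing down this order, both after the tax and after the charge. Define, from the bottom up,
$$\varphi(g)=b(g)+\varepsilon\sum_{h\text{ below }g}\varphi(h),$$
where $b$ is the current budget and "below" refers to the auxiliary order. Let $c(g)$ be the total charge that $g$ has paid. We show that
$$v(g)\le\varphi(g)+\rho\,c(g)\tag{3}$$
holds after every arrival. It holds initially.

Consider Steps 1 and 2 together. Nothing changes below the new good $t$, and $\varphi(t)\ge x=v(t)$. Now move upward from $t$. Each good loses at most $\varepsilon x$ of its budget. By induction, the sum of $\varphi$ below it grows by at least $\varphi(t)\ge x$. So its own $\varphi$ does not decrease.

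In Step 3, suppose $\delta_t>0$. Then $C_t$ is exactly the set of goods with positive budget, so it is also the set of the top $n$ goods in the auxiliary order. Number these goods $0,\dots,n-1$ from the bottom. The decrease $\Delta_k$ of $\varphi$ at the good numbered $k$ satisfies $\Delta_k=\delta_t+\varepsilon\sum_{l<k}\Delta_l$. Hence $\Delta_k=(1+\varepsilon)^k\delta_t\le\rho\delta_t$, and (3) is preserved.

Finally, fewer than $n$ goods below $g$ have positive budget, and each of these budgets is at most $b(g)$. The same recursion gives $\varphi(g)\le\rho\,b(g)$. By (3), $v(g)\le\rho\,(b(g)+c(g))=\rho\,u_t(g)$. ∎

### 2.2 The allocation

Insertions never change the relative order of earlier goods. So each agent ends up with one ranking of all the goods.

We choose distinct *representatives* $r_1(t),\dots,r_n(t)\in[t]$ for $t=m,m-1,\dots,n$. At $t=m$, the agents choose in turn, each taking her highest-ranked good not yet chosen. Then, for $t=m,\dots,n+1$:

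- If $t=r_i(t)$ for some $i$, assign good $t$ to $i$. Let $r_i(t-1)$ be her highest-ranked good in $[t-1]$ that is not another agent's representative. The other representatives stay unchanged.
- Otherwise, assign good $t$ arbitrarily and keep all representatives.

Finally, assign each dummy $r_i(n)$ to agent $i$. The construction has three properties.

- **(R1)** $r_i(t)\in A_i(t)$.
- **(R2)** For $t>n$, either $r_i(t)=r_i(t-1)$ or $r_i(t)=t$.
- **(R3)** Every good of $[t]$ that $i$ ranks above $r_i(t)$ is another agent's representative at time $t$.

Properties (R1) and (R2) hold because a representative is kept until the sweep assigns it to its agent. Property (R3) holds when $i$ chooses her representative, and it persists during the sweep for the same reason. By (R3), for $t>n$ the good $r_i(t)$ belongs to agent $i$'s set $C_t$.

Only the top $n$ goods of each prefix ranking are needed, so the algorithm uses $O(mn^2)$ arithmetic operations. Each budget is an integer combination of the numbers $v(g)$ and $\varepsilon v(g)$, and lies between $0$ and $\max_g v(g)$. Its bit length is therefore polynomial.

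### 2.3 The guarantees

Fix an agent $i$ and a time $t>n$. All values, rankings and budgets below are hers. Write $u=u_t$ and $b=b_t$, and put
$$D=\sum_{n<s\le t}\delta_s,\qquad E=\{r_i(s):n\le s\le t\}\subseteq A_i(t).$$
The set $E$ meets every $C_s$ with $n<s\le t$. By (2),
$$v(A_i(t))\ge v(E)\ge u(E)\ge D+b(r_i(t)).\tag{4}$$

**TPROP1.** Let $O=[t]\setminus A_i(t)$ and $y=\max_{g\in O}v(g)$. We have $|O\cap C_s|\le n-1$ and $b(O)\le(n-1)y$. By Lemma 5 and (2), $v(O)\le\rho(n-1)(D+y)$. With (4), this gives $v([t])\le n\rho\,(v(A_i(t))+y)$.

**TMMS.** At most $n-1$ budgets are positive. So every partition of $[t]$ into $n$ bundles has a bundle $X$ with $b(X)=0$. For this bundle, $v(X)\le\rho nD\le\rho n\,v(A_i(t))$.

**TEF1, first bound.** Fix $j\ne i$. Let $Q$ be the set of non-dummy goods in $A_j(t)\setminus\{r_j(t)\}$. It suffices to bound $v(Q)$.

By (R1), $Q$ contains no representative at time $t$. By (R3), all its goods are ranked below $r_i(t)$, so $b(Q)\le(n-1)\,b(r_i(t))$. Also $|Q\cap C_s|\le n-1$. Lemma 5, (2) and (4) give
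$$v(Q)\le(n-1)\rho\,v(A_i(t)).$$

**TEF1, second bound.** Assume $\varepsilon>0$. Let $Q_1$ be the set of goods $g\in Q$ ranked below $r_i(g)$, which is $i$'s representative at the time $g$ arrives. Let $Q_2=Q\setminus Q_1$.

For $g\in Q_1$, statement (1) says that $r_i(g)\in E$ pays tax $\varepsilon v(g)$ at time $g$. Summing over $Q_1$,
$$\varepsilon\,v(Q_1)\le v(E)-u(E).\tag{5}$$

Now let $g\in Q_2$. It is ranked above $r_i(g)$, so (R3) and (R1) give $g=r_j(g)$. Since $g\neq r_j(t)$, there is a first time $g^+\in(g,t]$ with $r_j(g^+)\neq g$. At that time $g$ is nobody's representative. By (R3), the good
$$f(g):=r_i(g^+)\in E$$
is ranked above $g$. In particular $f(g)\ne r_i(g)$, so (R2) gives $g<f(g)\le g^+$.

If $g<h$ both lie in $Q_2$, then $r_j(h)=h$, so $g^+\le h$. The intervals $(g,g^+]$ are therefore disjoint, and $f$ is injective. Since budgets are sorted along the ranking, $b(Q_2)\le b(E)$.

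Next, fix $s$ with $n<s\le t$, and let $g\in Q_2\cap C_s$ with $g\ne r_j(s)$. Then $g^+\le s$. So $f(g)$ has arrived by time $s$ and is ranked above $g$, which means $f(g)\in C_s$. Consequently
$$|Q_2\cap C_s|\le|E\cap C_s|+1.$$
By (2) and (4), $u(Q_2)\le u(E)+D\le2u(E)$. Combining this with (5) and Lemma 5,
$$v(Q)\le\frac{v(E)-u(E)}{\varepsilon}+2\rho\,u(E)\le\max\Big\{\frac1\varepsilon,\,2\rho\Big\}\,v(A_i(t)).$$
This proves Theorem 1. ∎

## 3. Schedules: working in reverse time

The impossibility instances are easiest to describe backwards. From now on, the agents are $0,\dots,n-1$, and agent $0$ is called the *victim*.

A **schedule** consists of:

- a finite set of *items*;
- for each agent $p\neq0$, an ordered *list* of some of the items, without repetitions;
- a sequence of events in which every agent *enters* once and every item *expires* once. The first event is the victim's entry.

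Fix an assignment of all the items to owners. Ownership does not change over time. A *moment* is the time just after an event. At a given moment:

- An item is **live** if it has not expired.
- An item is **taken** if its owner has entered. In particular, an item taken before $p$ enters is not owned by $p$.
- An agent $p\ne0$ who has entered **covets** a live item $g$ on her list if she owns neither $g$ nor any live item before $g$ on her list.

The assignment is **admissible** if the following holds at every moment:

> The items coveted by any one agent are all taken and have pairwise distinct owners.

**Lemma 6.** Fix a schedule, a nonnegative additive valuation $v$ on its items, and $\alpha\in(0,1]$. There is an $n$-agent instance, consisting of the items and $2n$ further goods, with the following property. Every $\alpha$-TEF1 allocation restricts to an admissible assignment $(B_0,\dots,B_{n-1})$ of the items, and
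$$v(B_0)\ge\alpha\,v(B_q)\quad\text{for all }q.\tag{6}$$
If the allocation is also $\gamma$-TMMS, then $v(B_0)\ge\gamma\,v(\text{all items})$.

*Proof.* Reverse the sequence of events. Replace each expiry by the arrival of that item, and replace the entry of each agent $q$ by the arrival of a new good $e_q$. Then append $n$ *final* goods.

Let $m$ be the total number of goods, and choose $\Gamma>m/\alpha$. The victim values the items by $v$. An agent whose list has length $k$ values its items at $\Gamma^k,\Gamma^{k-1},\dots,\Gamma$ in list order, and all other items at zero. Let $H\ge1$ be at least every agent's total value for the items. The good $e_q$ is worth $\Gamma^2H$ to $q$ and $\Gamma H$ to everyone else. Each final good is worth $\Gamma^3H$ to everyone.

Consider an $\alpha$-TEF1 allocation. At a prefix, call a good *large for $p$* if its value to $p$ is positive and at least $\Gamma$ times her value for each good she owns in that prefix. Then
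$$\text{no other agent owns two goods that are large for }p.\tag{7}$$
Indeed, if the smaller of the two had value $y$, then $p$'s bundle would be worth at most $my/\Gamma<\alpha y$.

Apply (7) just before the final goods arrive. If one agent owned two of the $e$-goods, another would own none, and both goods would be large for her. So every agent owns exactly one $e$-good. Applying (7) at the end shows in the same way that every agent owns exactly one final good.

We claim that each $e_q$ goes to $q$. Otherwise, among the agents who do not get their own $e$-good, let $q$ be the first to receive a final good. She owns $e_p$ for some $p\neq q$. At that prefix, $p$ has neither $e_p$ nor a final good. So both $e_p$ and $q$'s final good are large for $p$, contradicting (7).

A moment of the schedule corresponds to the prefix consisting of the live items and the goods $e_q$ of the agents who have not entered. Suppose $p\ne0$ has entered. Then all these $e_q$, and all the items that $p$ covets, are large for $p$. So (7) gives admissibility.

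Just after the victim enters, the prefix consists of all the items and the goods $e_q$ with $q\ne0$. Her TEF1 inequalities at this prefix are (6). Her maximin share there is at least $v(\text{all items})$, because she can put all the items in one bundle and each $e_q$ in a bundle of its own. ∎

Let $I$ be a segment of consecutive entries of $p$'s list. At a given moment, $p$ **seeks** $I$ if she has entered, all items of $I$ are live, and she owns no live item before $I$ on her list.

**Lemma 7.** In an admissible assignment, the following hold at every moment.

1. If $p$ seeks $I$ and $g\in I$ is not taken, then $p$ owns an item of $I$ before $g$.
2. If $k$ agents seek the same sequence $I$, then its first $\min\{k,|I|\}$ items are taken.
3. If $p$ seeks $I$ and another agent owns two items of $I$, then $p$ owns an item of $I$ before the second of them.

*Proof.* If (1) failed, $p$ would covet an item that is not taken. Statement (2) follows by applying (1) to the first item of $I$ that is not taken, if there is one. If (3) failed, $p$ would covet two items with the same owner. ∎

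## 4. The construction

The victim will value a long *stock* of items, with geometrically decreasing values. If nobody interferes, a few *runners* receive the stock and the victim envies them.

Any interference starts a chain reaction with two effects. It leaves the victim only $O(\log n)$ items of the current block. If it starts early in the block, it also sends many agents to claim the most valuable stock items.

Once these claims pass the victim's best item, further interference becomes impossible for a long stretch. The runners then receive many items that are almost as valuable as her best one.

### 4.1 The schedule

The parameters are positive integers $K,P,R,T,M$ and an integer $J\ge0$. We assume that $K\le P$, that $R$ divides $T$, that $M\ge TK$, and that
$$n\ge1+K+J+T(2P+2).$$

There are $T$ *rounds*, grouped into consecutive *blocks* of $R$ rounds. Let $\bar t$ be the last round of the block containing round $t$.

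The items are:

- the stock $s_1,\dots,s_M$;
- a sequence $Z$ of $n$ items;
- for each round $t$, two sequences $X_t$ and $W_t$ of $P$ items each.

Put
$$m_t=M-tK,\qquad U_t=(s_{m_t+1},\dots,s_{m_t+K}),\qquad S[k]=(s_1,\dots,s_k).$$
The agents have the following lists, where juxtaposition means concatenation.

| Agents | List |
|---|---|
| $K$ runners | $U_1X_1\,U_2X_2\cdots U_TX_T$ |
| $J$ initial collectors | $S[M]$ |
| $P$ guards of round $t$ | $X_t\,W_t\,Z$ |
| $P$ reserves of round $t$ | $W_t\;U_{t+1}X_{t+1}\cdots U_{\bar t}X_{\bar t}\;S[m_{\bar t}]$ |
| the $Z$-inspector of round $t$ | $U_tX_t\,W_1\cdots W_t\,Z$ |
| the $S$-inspector of round $t$ | $U_tX_tW_t\,S[m_t]$ |

The middle part of a reserve's list is empty when $t=\bar t$. Any remaining agents have empty lists.

First the victim, the runners and the initial collectors enter. Then rounds $1,\dots,T$ take place. Round $t$ consists of the following events, in order:

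1. Its guards enter.
2. Its reserves enter.
3. Its two inspectors enter.
4. The items of $U_t$ and $X_t$ expire.

After round $T$, the remaining agents enter and the remaining items expire.

### 4.2 Structure of admissible assignments

Fix an admissible assignment. A reserve of round $t$ is **released** if she owns no item of $W_t$. In that case we say that a *release* occurs in round $t$.

Call the guards, the unreleased reserves and the $Z$-inspectors **sleepers**. Call the initial collectors, the released reserves and the $S$-inspectors **collectors**.

**Lemma 8.** For every round $t$:

1. $U_t$ is taken at the start of the round, $X_t$ is taken once its guards have entered, and $W_t$ is taken once its reserves have entered.
2. The items of $U_tX_tW_t$ have distinct owners, and none of them is owned by a sleeper of an earlier round.

*Proof.* At the three moments named in (1), the $K$ runners seek $U_t$, the $P$ guards seek $X_t$, and the $P$ reserves seek $W_t$, respectively. Apply Lemma 7(2).

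For (2), let $Z'$ be the longest initial segment of $Z$ that is taken at the start of round $t$. When the $Z$-inspector of round $t$ enters, she covets all of $U_tX_tW_1\cdots W_tZ'$, because these items were already taken. They therefore have distinct owners, all different from her. In particular $Z'\neq Z$, since $|Z|=n$.

Consider a sleeper of a round $t'<t$. Either she owns an item of $W_{t'}$, or she seeks $Z$ at the start of round $t$. In the second case she owns an item of $Z'$, by Lemma 7(1). In both cases, distinctness prevents her from owning an item of $U_tX_tW_t$. ∎

Put
$$\lambda=\lceil\log_2P\rceil,\qquad\theta=\lambda+2+\log_{5/4}R.$$

**Lemma 9 (chain reaction).**

1. If round $t$ has no release, every runner owns exactly one item of $U_t$.
2. Suppose the first release of a block occurs in round $t_0$. Let $r\ge1$ be such that round $t_0+\lambda+r-1$ lies in the block. Then at least $rP$ reserves of the block have been released by the end of that round.
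3. In each block, the victim owns at most $\theta$ items in total from the sets $U_t$.

*Proof.* We first show:

> $(*)$ If $k$ items of $X_t$ are taken at the start of round $t$, then round $t$ has at least $k$ releases.

Indeed, at least $k$ guards of the round then own no item of $X_t$, so they seek $W_t$ on entering. By Lemma 7(2), $k$ items of $W_t$ are taken before the reserves enter. So at most $P-k$ reserves own an item of $W_t$.

(1) A runner who owns no item of $U_t$ seeks $X_t$ at the start of the round. The first item of $X_t$ is then taken, and $(*)$ gives a release. So if there is no release, each of the $K$ runners owns one of the $K$ items of $U_t$.

(2) Let $k_t$ be the number of reserves of the block released before round $t$. At the start of round $t$, these reserves and the $K$ runners all seek
$$Y_t=U_tX_t\cdots U_{\bar t}X_{\bar t}.$$
By Lemma 7(2), at least $\min\{k_t,P\}$ items of $X_t$ are taken. By $(*)$,
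$$k_{t+1}\ge k_t+\min\{k_t,P\}.$$
Since $k_{t_0+1}\ge1$, we get $k_{t_0+\lambda+1}\ge P$, and then $k_{t_0+\lambda+r}\ge rP$.

(3) By Lemma 8(2), the victim owns at most one item of each $U_t$. By (1), she owns none in a round without a release. So we may assume that the block has a first release, in round $t_0$. She owns at most $\lambda+1$ of the block's stock items in rounds up to $t_0+\lambda$.

Suppose she owns items of $U_t$ and $U_{t'}$ in the block, where $t=t_0+\lambda+r$ and $t'=t_0+\lambda+r'$ with $1\le r<r'$. At the start of round $t$, at least $rP$ agents seek $Y_t$. By Lemma 7(3), each of them owns an item of $U_tX_t\cdots U_{t'}X_{t'}$. Hence
$$rP\le(r'-r+1)(K+P)\le4P(r'-r),$$
so $r'\ge\frac54r$. Since all these indices lie in $[1,R]$, there are at most $1+\log_{5/4}R$ such rounds. ∎

**Lemma 10 (no further interference).** Let $t$ be a round such that no earlier round of its block has a release. Let $\sigma$ be the number of collectors who entered before round $t$. Suppose that the victim owns $s_\beta$ for some $\beta\le\sigma$, and that one of the following holds:

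- (i) $m_t\ge n$;
- (ii) $M=TK$ and $m_t\ge\sigma+K+2$.

Then round $t$ has no release, and $s_\beta$ is the victim's only item in $S[\sigma]$.

*Proof.* Every reserve released before round $t$ belongs to an earlier block. So all $\sigma$ collectors seek $S[m_t]$ at the start of round $t$.

Let $I$ be the longest initial segment of $S[m_t]$ that is taken at that moment. By Lemma 8(1), the $S$-inspector of round $t$ covets all of $U_tX_tW_tI$ when she enters. These items therefore have distinct owners, all different from her.

We claim that $I\ne S[m_t]$. In case (i), this follows from $|I|<n$. In case (ii), every item of $I$ lies in $U_{t'}$ for some $t'>t$, and its owner entered before round $t$. By Lemma 8(2), this owner is not a sleeper. So she is a collector, a runner or the victim, and $|I|\le\sigma+K+1<m_t$.

By Lemma 7(1), each of the $\sigma$ collectors now owns an item of $I$. Thus $|I|\ge\sigma\ge\beta$, and the victim owns $s_\beta\in I$. By distinctness, she owns no other item of $I$, and neither she nor these collectors own any item of $U_tX_tW_t$. The earlier sleepers own none either, by Lemma 8(2).

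Now use Lemma 8(1) and distinctness three times:

- The $K$ items of $U_t$ belong to the $K$ runners, one each.
- Hence the $P$ items of $X_t$ belong to the $P$ guards of round $t$, one each.
- Hence the $P$ items of $W_t$ belong to the $P$ reserves of round $t$, one each.

So no reserve of round $t$ is released. ∎

## 5. The impossibility bounds

### Proof of Theorem 3

Let $n$ be large. Set
$$L=\lceil\log_2n\rceil,\qquad R=4\left\lfloor\frac n{4400L^4}\right\rfloor,$$
$$K=4L,\qquad P=32L^2,\qquad T=16L^2R,\qquad M=TK,\qquad J=0.$$
The construction needs $1+K+T(2P+2)\le1100L^4R\le n$ agents, and it has $O(n)$ items. For large $n$, we have $R\ge4\lambda$ and $\theta=O(\log n)$.

Put $\Lambda=64L^2R$. Then
$$M=L\Lambda,\qquad RP=\Lambda/2,\qquad T=\Lambda/4,\qquad K+2\le\Lambda/4.\tag{8}$$

For $\ell=1,\dots,L$, let *level* $\ell$ consist of the items $s_k$ with $(\ell-1)\Lambda<k\le\ell\Lambda$. Each level is the union of the sets $U_t$ of $16L$ consecutive blocks. The schedule treats the levels in the order $L,L-1,\dots,1$.

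The victim values each item of level $\ell$ at $2^{-\ell}$, and each non-stock item at zero.

Fix $\alpha\in(0,1]$ and suppose that the instance of Lemma 6 has an $\alpha$-TEF1 allocation. We obtain an admissible assignment satisfying (6). We show that
$$\alpha\le32\theta/R.\tag{9}$$
Since $\theta/R=O(\log^5n/n)$, this proves the theorem. By Lemma 9(3), the victim owns at most $16L\theta$ items of each level.

**Case 1: the victim owns no item of levels $1,\dots,L-2$.** Then
$$v(B_0)\le16L\theta\cdot3\cdot2^{-L}\le48L\theta/n.$$
Another agent owns $s_1$, which has value $1/2$. By (6), $\alpha\le96L\theta/n\le32\theta/R$.

**Case 2: the victim's stock item of least index, $s_\beta$, lies in a level $\ell\le L-2$.** Then
$$v(B_0)\le32L\theta\,2^{-\ell}.\tag{10}$$

Call the blocks of levels $L,\dots,\ell+2$ *early*. They form an initial part of the schedule. Every round $t$ of an early block has
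$$m_t\ge(\ell+1)\Lambda\ge\beta+\Lambda.$$

*Claim.* An early block that starts after at least $\beta$ releases in total contains no release.

To prove this, take the first such block, and let $N$ be the number of releases before it. A block has at most $RP$ releases, so $\beta\le N<\beta+RP$. We proceed by induction over the rounds of this block and of all subsequent early blocks. If no new release has occurred before round $t$, the number of collectors is $\sigma=N+t-1\ge\beta$. By (8),
$$\sigma+K+2\le\beta+RP+T+K+2\le\beta+\Lambda\le m_t.$$
By case (ii) of Lemma 10, round $t$ has no release. This proves the claim.

Call a block *loud* if one of its first $R/2$ rounds has a release. By Lemma 9(2) and $\lambda\le R/4$, a loud block has at least $RP/4=\Lambda/8$ releases. By the claim, every loud early block starts after fewer than $\beta\le L\Lambda$ releases. So at most $8L$ early blocks are loud.

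Therefore at least $8L$ of the $16L$ blocks of level $\ell+2$ are not loud. Fix a runner $q$. By Lemma 9(1), she owns at least $R/2$ stock items from each of these blocks. Hence
$$v(B_q)\ge8L\cdot\frac R2\cdot2^{-\ell-2}=LR\,2^{-\ell}.$$
Together with (6) and (10), this gives (9). ∎

### Proof of Theorem 4

We may assume that $n\ge7$ and $0<\alpha\le1$. Use a single block, with
$$K=P=1,\qquad T=J=R=\lfloor(n-2)/5\rfloor,\qquad M=n+R.$$
This needs $5R+2\le n$ agents, and $m_t\ge n$ in every round.

The victim values each of $s_1,\dots,s_R$ at $\alpha R/2$. She values each of the $R$ items in $U_1,\dots,U_R$ at $1$, and all other items at zero. Apply Lemma 6, and take an allocation that is both $\alpha$-TEF1 and $\gamma$-TMMS.

Suppose the victim owns one of $s_1,\dots,s_R$. At least $J=R$ collectors enter before every round. By induction, case (i) of Lemma 10 shows that no round has a release, and that she owns only one of $s_1,\dots,s_R$. By Lemma 9(1), the runner owns all of $U_1,\dots,U_R$. The victim therefore has value $\alpha R/2$ and values the runner's bundle at $R$ or more. This contradicts (6).

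So she owns none of $s_1,\dots,s_R$, and Lemma 9(3) gives $v(B_0)\le\theta$. On the other hand, the last statement of Lemma 6 gives $v(B_0)\ge\gamma\cdot\alpha R^2/2$. Hence
$$\alpha\gamma\le2\theta/R^2=O(\log n/n^2).\qquad∎$$

## 6. What remains open

Corollary 2 and Theorem 3 show that $\alpha^*(n)=n^{-1+o(1)}$ and that $n\,\alpha^*(n)\to\infty$. They leave a gap of order $\log^4n$. The cases $n=3,4,5$ are not improved here. It is also open whether a TEF1 factor $\omega(1/n)$ is compatible with exact TPROP1 or with $1/n$-TMMS. In the latter case, Theorem 4 limits the possible gain to a factor $O(\log n)$.
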